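\documentclass[12pt,a4paper]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,thmtools,thm-restate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}[theorem]{Claim}
\newenvironment{claimproof}{\begin{proof}[Proof of Claim]}{\end{proof}}

\newcommand{\tw}{\operatorname{tw}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\red}{\operatorname{red}}
\newcommand{\calS}{\mathcal S}
\newcommand{\calR}{\mathcal R}
\newcommand{\Ost}{\mathcal O_{s,t}}
\newcommand{\MWIS}{\textsc{MWIS}}
\newcommand{\meta}{$(\tw\leq r,\psi)$-\textsc{MWIS}}
\newcommand{\LCol}{\textsc{List $3$-Coloring}}
\newcommand{\CMSO}{$\mathsf{CMSO}_2$}

\title[Induced packings of long holes]{Induced packings of long holes.\\ Exact algorithms in quasipolynomial time}
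\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gartland and Lokshtanov conjectured that \textsc{Max Weight Independent Set} and several related problems become tractable once a planar graph $H$ is excluded as an induced minor. This fails for some $H$, and the task is now to find out for which $H$ it holds. Quasipolynomial-time algorithms are known when $H$ is one long cycle and when $H$ is a disjoint union of triangles. For a disjoint union of long cycles, only approximation schemes were available.

We prove the following for every graph $H$ of maximum degree at most two and for $n$-vertex $H$-induced-minor-free graphs.
\begin{itemize}[itemsep=2mm,leftmargin=6mm]
\item \textsc{Max Weight Independent Set} can be solved exactly in time $n^{O(\log^{10}n)}$. The same holds for finding a heaviest induced subgraph of bounded treewidth that satisfies a fixed \CMSO{} sentence.
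\item \LCol{} can be solved within the same time bound.
\item One can list quasipolynomially many balanced separators so that each induced subgraph of bounded degeneracy meets one of them in polylogarithmically many vertices.
\end{itemize}
This settles the quasipolynomial-time version of the conjecture for all such $H$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
A graph $H$ is an \emph{induced minor} of $G$ if it can be obtained from $G$ by deleting vertices and contracting edges. Graphs that exclude a planar minor have bounded treewidth, and so many hard problems are easy on them. Graphs that exclude a planar induced minor can be dense, and it is much less clear which problems they allow us to solve.

Three problems serve as the usual benchmarks. In \textsc{Max Weight Independent Set} (\MWIS{}), we look for a heaviest independent set in a vertex-weighted graph $G$. For a fixed integer $r$ and a fixed \CMSO{} sentence $\psi$, the problem \meta{} asks for a heaviest set $S\subseteq V(G)$ such that $G[S]$ has treewidth at most $r$ and satisfies $\psi$. Its special cases include \MWIS{}, \textsc{Max Induced Matching}, and, by taking complements of solutions, \textsc{Feedback Vertex Set}. In \LCol{}, each vertex has a list contained in $\{1,2,3\}$, and we ask for a proper coloring from the lists.

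\begin{conjecture}[Gartland and Lokshtanov~\cite{Gartland}]\label{conj:GL}
For every planar graph $H$, all problems \meta{}, as well as \LCol{}, are solvable in polynomial time on $H$-induced-minor-free graphs.
\end{conjecture}

Bonnet and Chang~\cite{BC} recently showed that \MWIS{} is \textsf{NP}-hard when $H$ is the $5\times5$ grid; see also~\cite{CMPR}. So the conjecture has turned into a classification problem: for which $H$ is it true, at least with quasipolynomial time in place of polynomial time? Few cases are understood; see the discussion in~\cite{MRS}. Two of the main ones concern cycles. We write $sC_t$ for the disjoint union of $s$ cycles of length $t$.

\begin{theorem}[Gartland, Lokshtanov, Pilipczuk, Pilipczuk, and Rz\k{a}\.zewski~\cite{GLPPR}]\label{thm:one}
For every fixed $t$, \meta{} can be solved in quasipolynomial time on $C_t$-induced-minor-free graphs.
\end{theorem}

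\begin{theorem}[Bonamy, Bonnet, D\'epr\'es, Esperet, Geniet, Hilaire, Thomass\'e, and Wesolek~\cite{Bonamy}]\label{thm:triangles}
For every fixed $s$, \textsc{Max Independent Set} and \textsc{$3$-Coloring} can be solved in quasipolynomial time on $sC_3$-induced-minor-free graphs.
\end{theorem}

The two proofs do not combine. The first one relies on the absence of long induced cycles. The second one destroys all short cycles by branching and continues in a sparse graph, whereas $sC_t$-induced-minor-free graphs may contain any number of anticomplete short cycles. Bonnet, Duron, Geniet, Thomass\'e, and Wesolek~\cite{BDGTW} extended the independent set algorithm to $H=sC_3+C_4$. For arbitrary $s$ and $t$, the strongest results we know of are the quasipolynomial-time \emph{approximation schemes} of Bonnet, Czy\.zewska, Masa\v{r}\'ik, Pilipczuk, and Rz\k{a}\.zewski~\cite{BCMPR}; see also~\cite{thetas}. This leaves the following case of the classification problem.

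\begin{question}\label{q:main}
Can the problems from Conjecture~\ref{conj:GL} be solved exactly in quasipolynomial time on $sC_t$-induced-minor-free graphs, for all fixed $s$ and $t$?
\end{question}

\subsection{Our results}
We answer Question~\ref{q:main} in the affirmative. Throughout, constants hidden in the $O(\cdot)$-notation may depend on $H,s,t,r$, and $\psi$.

\paragraph{Sparse induced subgraphs}
Our first result extends both Theorem~\ref{thm:one} and the first half of Theorem~\ref{thm:triangles}.

\begin{restatable}{theorem}{thmmeta}\label{thm:meta}
Let $H$ be a graph of maximum degree at most two, let $r\geq0$, and let $\psi$ be a \CMSO{} sentence. Then \meta{}, and in particular \MWIS{}, can be solved in time $n^{O(\log^{10}n)}$ on $n$-vertex $H$-induced-minor-free graphs.
\end{restatable}

\paragraph{Coloring}
Our second result extends the other half of Theorem~\ref{thm:triangles}.

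\begin{restatable}{theorem}{thmcol}\label{thm:col}
Let $H$ be a graph of maximum degree at most two. Then \LCol{} can be solved in time $n^{O(\log^{10}n)}$ on $n$-vertex $H$-induced-minor-free graphs.
\end{restatable}

We have not tried to optimize the exponent. We do not obtain polynomial time, so Conjecture~\ref{conj:GL} in its original form remains open for these graphs $H$.

\paragraph{Balanced separators}
Theorem~\ref{thm:meta} follows from a statement that does not refer to any optimization problem. Call a set $S\subseteq V(G)$ \emph{$r$-degenerate} if every nonempty subgraph of $G[S]$ has a vertex of degree at most $r$.

\begin{restatable}{theorem}{thmsep}\label{thm:sep}
Let $H$ be a graph of maximum degree at most two, and let $r\geq0$. Given an $H$-induced-minor-free graph $G$ on $n\geq2$ vertices, in time $n^{O(\log^9n)}$ one can compute a list of pairs $(A,F)$, where $F$ is an induced subgraph of $G$ and $A\subseteq V(G)\setminus V(F)$, such that:
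\begin{itemize}
\item in each pair, $|A|=O(\log^9n)$ and all components of $F$ have at most $3n/4$ vertices;
\item for every $r$-degenerate set $S\subseteq V(G)$, some pair satisfies $A=S\setminus V(F)$.
\end{itemize}
\end{restatable}

The bound on $|A|$ cannot be replaced by a constant, since there are $2C_3$-induced-minor-free graphs of bounded degeneracy and logarithmic treewidth~\cite{Bonamy}.

\paragraph{Techniques}
We follow the scheme by which Nikabadi and Rz\k{a}\.zewski~\cite[Section~3]{NR} bound the tree-independence number of biclique-free graphs of bounded induced $P_t$-packing treewidth. They first \emph{clean} the graph by deleting a set that meets all induced $t$-vertex paths through a certain set of roots. Then they consider balanced separators that are dominated by few vertices, and find two of them that are far apart. A large component would have to join these two separators by a long path starting at a root, and cleaning has left no such path.

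In~\cite{NR}, both steps use hitting sets provided by lemmas of Hajebi and Spirkl, which require an excluded biclique. We replace these hitting sets by branching on heavy vertices, in the manner of~\cite{GL,PPR,GLPPR}. In particular, our way of keeping the separators nearly disjoint is due to Gartland and Lokshtanov~\cite{GL}. As roots we use the neighborhoods of the dominating vertices. Separating such vertices pair by pair is an idea that also appears in~\cite{CGHLS}.

The main difficulty is that our graphs cannot be cleaned: two vertices may be joined by arbitrarily many long anticomplete paths. To get around it, we choose each separator so that it also meets all long holes, and we clean only those paths between two separators that avoid an \emph{earlier} one. A surviving path must then return to the earlier separators whenever it moves between later ones. This forces its length to grow exponentially, and so $O(\log^2n)$ separators suffice.

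\section{Preliminaries}\label{sec:prelim}
We write $[n]=\{1,\ldots,n\}$, and logarithms have base two.

\paragraph{Graphs}
All graphs are finite and simple. We use $N[v]$ and $N[X]$ for closed neighborhoods, and $\dist_K$ for the distance in a graph $K$. Two vertex sets are \emph{anticomplete} if they are disjoint and no edge joins them. The \emph{interior} of a path consists of its vertices other than the ends. We often identify an induced subgraph with its vertex set.

\paragraph{Long holes}
Fix integers $s\geq1$ and $t\geq4$. A \emph{long hole} is an induced cycle with at least $t$ vertices. Let $\Ost$ be the hereditary class of graphs without $s$ pairwise anticomplete long holes.

Suppose that $H$ has maximum degree at most two and has $s$ components, and let $t=\max\{4,|V(H)|+1\}$. Each component of $H$ is an induced minor of each long hole. Hence every $H$-induced-minor-free graph belongs to $\Ost$, and it is enough to prove our theorems for $\Ost$.

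We will always find long holes in the following way.

\begin{observation}\label{obs:hole}
Let $R$ be an induced path with at least $t$ vertices and with ends $u,v$. Let $W$ be a connected set containing $u$ and $v$ such that $W\setminus\{u,v\}$ is anticomplete to the interior of $R$. Then $R\cup W$ contains a long hole.
\end{observation}

Indeed, it suffices to add to $R$ a shortest $u$--$v$ path in $W$. By trying all paths $R$ on $t$ vertices and all sets of size $t$, we can also test for a long hole in time $n^{O(t)}$.

\paragraph{Systems and heavy vertices}
As in~\cite{NR}, a \emph{$t$-system} in $G$ is a family of nonempty vertex sets, each of size at most $t$. For a $t$-system $\calS$ and an induced subgraph $F$ of $G$, let $\calS[F]$ consist of the members of $\calS$ contained in $V(F)$. Let $0<\varepsilon\leq1$. A vertex $v$ of $F$ is \emph{$\varepsilon$-heavy} for $\calS$ in $F$ if $\calS[F]\neq\emptyset$ and $N[v]$ meets at least $\varepsilon|\calS[F]|$ members of $\calS[F]$. If there is no such vertex, then $F$ is \emph{$\varepsilon$-calm} for $\calS$.

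\paragraph{Dominated separators}
We use the Gy\'arf\'as path argument in the following form.

\begin{lemma}[Gy\'arf\'as~\cite{Gyarfas}; see~{\cite[Lemma~5.3]{CPPT}}]\label{lem:gyarfas}
Every connected graph $G$ has an induced path $P$ such that all components of $G-N[P]$ have at most $|V(G)|/2$ vertices.
\end{lemma}

The next consequence is known~\cite{CPPT,GLPPR}; we recall the short proof.

\begin{lemma}\label{lem:dom}
Every connected graph $G$ without long holes has a set $X$ of at most $t$ vertices such that all components of $G-N[X]$ have at most $|V(G)|/2$ vertices.
\end{lemma}

\begin{proof}
Call a set \emph{large} if it has more than $|V(G)|/2$ vertices. Choose $P$ as in Lemma~\ref{lem:gyarfas} with as few vertices as possible. We may assume that $P$ has more than $t$ vertices. Let $R$ be the subpath formed by its last $t$ vertices, with first vertex $u$ and last vertex $v$. Suppose that $G-N[R]$ has a large component $D'$. By the minimality of $P$, the graph $G-N[P-v]$ has a large component $D$.

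The sets $D$ and $D'$ intersect, and both meet $N[P]$. So $v$ has a neighbor in $D$, and $D'$ meets $N[P-R]$. Thus $W=(P-R)\cup\{u,v\}\cup D\cup D'$ is connected, and Observation~\ref{obs:hole} gives a long hole. This contradiction shows that we can take $X=V(R)$.
\end{proof}

Finally, we need the classical packing theorem for cycles.

\begin{theorem}[Erd\H{o}s and P\'osa~\cite{EP}]\label{thm:EP}
There is a function $g$ such that every graph without $s$ vertex-disjoint cycles has a set of at most $g(s)$ vertices meeting all its cycles.
\end{theorem}

\section{Hitting long holes with few neighborhoods}\label{sec:hit}
In this section, we show that long holes have the induced Erd\H{o}s--P\'osa property. This result is not ours: it is the subject of~\cite{thetas}, and the case of all cycles is due to Ahn, Gollin, Huynh, and Kwon~\cite{AGHK}. As we do not need a good bound, we can include a short proof. It adds shortest ears one at a time, as in~\cite{Simonovits,AGHK}.

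\begin{theorem}\label{thm:hit}
There is an integer $f(s,t)$ such that every $G\in\Ost$ has a set $X$ of at most $f(s,t)$ vertices for which $G-N[X]$ has no long hole.
\end{theorem}

\begin{proof}
We use induction on $s$, starting with $f(1,t)=0$. Let $s\geq2$. We may assume that $G$ has a long hole; let $C$ be a shortest one. Set $\rho=t+5$.

We grow a connected subgraph $K$ of $G$ of maximum degree at most three, in which some vertices are \emph{marked}. At the start, $K=C$ and one vertex is marked. All vertices of degree three will be marked. The marked vertices cut $K$ into \emph{branches}; these are paths, except for the single closed branch at the start. Let $X_0$ be the set of vertices at distance at most $\rho$ in $K$ from a marked vertex. A vertex of $G$ is \emph{active} if it is not in $N[X_0]$.

An \emph{ear} is an induced path $Q=u_1\cdots u_\ell$ of active vertices outside $K$ such that the interior of $Q$ is anticomplete to $V(K)$, and $u_1,u_\ell$ have respective neighbors $a,b\in V(K)$ with $\dist_K(a,b)\geq\rho$. As long as there is an ear, we pick a shortest one, add it to $K$ together with the edges $au_1$ and $u_\ell b$, mark $a$ and $b$, and update $X_0$. Since $a$ and $b$ were not in $X_0$, they had degree two. Note that the set of active vertices only shrinks.

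\begin{claim}\label{clm:local}
At all times, if $v$ is an active vertex outside $K$, then any two neighbors of $v$ in $V(K)$ are at distance at most two in $K$.
\end{claim}

\begin{claimproof}
At the start, the neighbors of $v$ in $C$ lie on the path $C-X_0$. Suppose that the first and the last of them are at distance at least three on this path. Rerouting $C$ through $v$ gives a shorter induced cycle that contains $X_0$, and this is a long hole, a contradiction.

Now let $K'$ arise from $K$ by adding a shortest ear $Q=u_1\cdots u_\ell$, and let $v\notin V(K')$ be active afterwards. If $v$ has no neighbor in $Q$, we are done. Otherwise, let $u_i$ and $u_j$ be its first and last neighbor in $Q$. As $v$ is active, $\rho<i\leq j\leq\ell-\rho$. If $v$ has a neighbor $c\in V(K)$, then $\dist_K(a,c)\geq\dist_{K'}(a,c)>\rho$, so $u_1\cdots u_iv$ is an ear shorter than $Q$. Hence $v$ is anticomplete to $V(K)$. Then $j-i\leq2$, as otherwise $u_1\cdots u_ivu_j\cdots u_\ell$ is an ear shorter than $Q$.
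\end{claimproof}

Call an edge of $G[V(K)]$ that is not in $K$ a \emph{chord}. By Claim~\ref{clm:local}, every chord joins an end $u$ of an added ear to a vertex $a'$ with $\dist_K(a,a')\leq2$, where $a$ is the marked vertex at which $u$ was attached. Both $u$ and $a'$ belong to $X_0$ from that moment on, so neither of them is ever marked.

\begin{claim}\label{clm:few}
Fewer than $2g(s)$ ears are added, or none at all.
\end{claim}

\begin{claimproof}
Suppose that $e\geq1$ ears have been added. Newly marked vertices cut old branches into pieces of length at least $\rho$. So a branch shorter than $\rho$ consists of a whole ear with its two attaching edges, and each marked vertex is an end of at most one such branch. It follows that every cycle $Z$ of $K$ contains a branch of length at least $\rho$. This branch has $t$ consecutive vertices at distance at least three from both its ends, and no chord is incident with them. By Observation~\ref{obs:hole}, the set $V(Z)$ contains a long hole.

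Next, consider a chord $ua'$, with $a$ as above. Every cycle of $K$ through $u$ or through $a'$ also passes through $a$. Hence vertex-disjoint cycles of $K$ are anticomplete in $G$, and so $K$ does not have $s$ vertex-disjoint cycles. The cycle space of $K$ has dimension $e+1$, and deleting a vertex lowers this dimension by at most two. Theorem~\ref{thm:EP} gives $e+1\leq2g(s)$.
\end{claimproof}

Consider the final graph $K$, for which no ear exists. By Claim~\ref{clm:few}, the size of $X_0$ is bounded in terms of $s$ and $t$. For an active vertex $v$, put $\pi(v)=N[v]\cap V(K)$; this set is disjoint from $X_0$. Let $U$ be the set of active vertices $v$ with $\pi(v)\neq\emptyset$. Any two vertices of $\pi(v)$ are at distance at most two in $K$. For $v\notin V(K)$ this is Claim~\ref{clm:local}, and for $v\in V(K)$ it holds because no chord is incident with $v$.

\begin{claim}\label{clm:close}
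Suppose that $u,u'\in U$ are joined by a path of active vertices with no interior vertex in $U$. Then $\dist_K(a,b)<\rho$ for all $a\in\pi(u)$ and $b\in\pi(u')$.
\end{claim}

\begin{claimproof}
We may take the path to be induced. If one of its ends lies in $K$, then the path has at most one edge, so $\pi(u)\cap\pi(u')\neq\emptyset$ and $\dist_K(a,b)\leq4$. Otherwise, the inequality $\dist_K(a,b)\geq\rho$ would make the path an ear.
\end{claimproof}

Let $Z$ be a long hole that consists of active vertices and meets $U$, and put $\pi(Z)=\bigcup_{v\in Z}\pi(v)$. Two vertices outside $X_0$ at distance less than $\rho$ in $K$ lie in the interior of one branch, and their distance is realized there. So by Claim~\ref{clm:close}, the set $\pi(Z)$ lies in the interior of one branch, with gaps shorter than $\rho$. The vertices of this interior within distance $\rho$ of $\pi(Z)$ therefore form a path $I(Z)$.

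If two such holes $Z,Z'$ are not anticomplete, then $Z\cup Z'$ contains a path from $Z\cap U$ to $Z'\cap U$ with no interior vertex in $U$. By Claim~\ref{clm:close}, the paths $I(Z)$ and $I(Z')$ intersect. Thus no $s$ of the paths $I(Z)$ are pairwise disjoint. They are subpaths of a collection of disjoint paths, so some $s-1$ vertices meet all of them. Let $X_1$ be the set of vertices within distance $\rho$ in $K$ from these $s-1$ vertices. Then $X_1$ has bounded size and meets every $\pi(Z)$, so $N[X_1]$ meets every $Z$.

Finally, the active vertices outside $U$ are anticomplete to $C$, so they induce a graph in $\mathcal O_{s-1,t}$. Let $X_2$ be the set given for this graph by induction. Then $X=X_0\cup X_1\cup X_2$ is as required.
\end{proof}

\section{Breaking a graph into small components}\label{sec:break}
In this section, we prove the structural statement behind all our algorithms. Informally, it says that a graph in $\Ost$ falls apart once it has been made calm for polylogarithmically many suitably chosen systems. It does not matter how this is achieved.

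\begin{theorem}\label{thm:break}
Let $G\in\Ost$ have $n\geq2$ vertices. There are $m=O(\log^2n)$ and $\varepsilon=\Omega(1/\log^2n)$, and a polynomial-time rule that assigns to each sequence $G=G_1\supseteq\cdots\supseteq G_i$ of induced subgraphs, where $i\leq m$, a list $\Sigma_i$ of $O(\log^4n)$ $t$-systems, with the following property.

If $G=G_1\supseteq\cdots\supseteq G_{m+1}$ and, for each $i\in[m]$, the graph $G_{i+1}$ is $\varepsilon$-calm for all systems in $\Sigma_i$, then all components of $G_{m+1}$ have at most $3n/4$ vertices.
\end{theorem}

The proof has four steps.
\begin{enumerate}[label=Step \arabic*.,leftmargin=18mm]
\item In each $G_i$ we choose a set $Y_i$ that is dominated by few vertices, meets all long holes, and leaves only small components.
\item Calmness ensures that each vertex lies in only $O(\log n)$ of the sets $Y_i$.
\item The graph $G_h-Y_h$ has no long hole, so calmness also destroys its long induced paths between the vertices that dominate later sets. Consequently, a path that meets many later sets meets almost all earlier ones.
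\item A large component of $G_{m+1}$ contains a path that meets many of the last sets. By Step~3, such a path has more than $n$ vertices.
\end{enumerate}

\subsection{Cleaning paths between two roots}
Let $x,x'$ be distinct vertices of a graph $J$. An \emph{$(x,x')$-link} in $J$ is the interior of an induced $x$--$x'$ path, provided that this interior has at least $t$ vertices. The \emph{head} of the link is the set of its first $t$ vertices, counted from $x$.

There may be exponentially many links, but their heads form a $t$-system, which can be computed in polynomial time. Indeed, an induced path $xr_1\cdots r_t$ that avoids $x'$ extends to an induced $x$--$x'$ path if and only if $r_t$ and $x'$ lie in one component of the graph obtained from $J$ by deleting $N[\{x,r_1,\ldots,r_{t-1}\}]\setminus\{r_t\}$.

\begin{lemma}\label{lem:heads}
Let $J$ and $F$ be induced subgraphs of $G$, where $J$ has no long hole. Let $\calS$ be the system of heads of all $(x,x')$-links in $J$, and let $\varepsilon\leq1/(t+1)$. If $F$ is $\varepsilon$-calm for $\calS$, then no $(x,x')$-link in $J$ is contained in $V(F)$.
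\end{lemma}

\begin{proof}
Suppose that some link is contained in $V(F)$. Then $\calS[F]\neq\emptyset$, and $x,x'$ are nonadjacent. Let $Q=xq_1\cdots q_px'$ be a shortest $x$--$x'$ path in $J$ with interior in $V(F)$.

Consider a link $r_1\cdots r_\ell$ in $J$ whose head is contained in $V(F)$. This head is not anticomplete to $\{q_1,\ldots,q_p\}$. Otherwise, Observation~\ref{obs:hole} with $R=xr_1\cdots r_t$ and $W=V(Q)\cup\{r_t,\ldots,r_\ell\}$ would give a long hole in $J$. So $r_j\in N[q_i]$ for some $j\leq t$ and some $i$. Since $Q$ is shortest, $i\leq j+1\leq t+1$.

We have shown that each member of $\calS[F]$ meets $N[q_i]$ for some $i\leq t+1$. Hence one of these vertices $q_i$ is $\varepsilon$-heavy in $F$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:break}}
\begin{proof}
Set
\[
d=f(s,t)+t,\quad \lambda=\lfloor\log n\rfloor+1,\quad \kappa=t\lambda+1,\quad m=3\kappa(\lambda+1),\quad \varepsilon=\frac1{2dm}.
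\]
Note that $\varepsilon\leq1/(t+1)$.

We first describe the rule. There is a set $X_i\subseteq V(G_i)$ with $|X_i|\leq d$ such that, for
\[
Y_i=N_{G_i}[X_i]\qquad\text{and}\qquad J_i=G_i-Y_i,
\]
the graph $J_i$ has no long hole and no component with more than $n/2$ vertices. To see this, apply Theorem~\ref{thm:hit} to $G_i$, and then apply Lemma~\ref{lem:dom} to a largest remaining component, if there is any. We let $X_i$ be the first such set found by exhaustive search. For $h\in[\lambda+1]$, let $L_{i,h}$ be the set of vertices of $G$ that belong to at least $h$ of the sets $Y_1,\ldots,Y_i$. The list $\Sigma_i$ consists of the following systems:
\begin{enumerate}[label=(S\arabic*),leftmargin=12mm]
\item\label{S1} the system $\{\{x\}\}$, for each $x\in X_i$;
\item\label{S2} the system $\{\{v\}\mid v\in L_{i,h}\}$, for each $h\in[\lambda]$;
\item\label{S3} the system of heads of all $(x,x')$-links in $J_h$, for all $h<j<i$ and all distinct $x\in X_i\cap V(J_h)$ and $x'\in X_j\cap V(J_h)$.
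\end{enumerate}
These are $O(m^2)=O(\log^4n)$ systems, and they can be computed in polynomial time.

Now let $G_1\supseteq\cdots\supseteq G_{m+1}$ be as in the statement. By~\ref{S1}, the graph $G_{i+1}$ contains no vertex of $X_i$. So the sets $X_1,\ldots,X_m$ are pairwise disjoint and avoid $G_{m+1}$.

\begin{claim}\label{clm:overlap}
Every vertex of $G$ belongs to at most $\lambda$ of the sets $Y_1,\ldots,Y_m$.
\end{claim}

\begin{claimproof}
Let $h\in[\lambda]$ and $v\in L_{m,h+1}$. Take the smallest $i$ with $v\in L_{i,h+1}$. Then $i\geq2$, and $v\in L_{i-1,h}\cap V(G_i)\cap N[x]$ for some $x\in X_i$. The vertex $x$ lies in $G_i$, which is $\varepsilon$-calm for the systems~\ref{S2} in $\Sigma_{i-1}$. Therefore
\[
|L_{i-1,h}\cap V(G_i)\cap N[x]|\leq\varepsilon|L_{i-1,h}|\leq\varepsilon|L_{m,h}|.
\]
Summing over $i$ and $x$, we get $|L_{m,h+1}|\leq dm\varepsilon|L_{m,h}|=|L_{m,h}|/2$. Hence $|L_{m,\lambda+1}|\leq n/2^\lambda<1$.
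\end{claimproof}

Split $[m]$ into consecutive intervals $I_1,\ldots,I_{\lambda+1}$ of size $3\kappa$. An induced path in $G_{m+1}$ is \emph{$a$-rich} if it meets $Y_i$ for at least $\kappa$ indices $i\in I_a$.

\begin{claim}\label{clm:return}
Let $a\in[\lambda]$. An $(a+1)$-rich path meets $Y_h$ for all but at most $2\lambda$ indices $h\in I_a$.
\end{claim}

\begin{claimproof}
Let $P=v_1\cdots v_\ell$ be $(a+1)$-rich, and let $I$ be the set of indices $j\in I_{a+1}$ such that $P$ meets $Y_j$. For each $j\in I$, choose a vertex $x_j\in X_j$ with a neighbor in $P$. Pick $j\in I$ so that the last neighbor $v_p$ of $x_j$ on $P$ has the smallest possible index $p$.

By Claim~\ref{clm:overlap}, the vertices $v_q$ with $p\leq q<p+t$ meet at most $t\lambda<|I|$ of the sets $Y_i$. So for some $k\in I$, the vertex $x_k$ is adjacent to none of them; in particular, $k\neq j$. By the choice of $j$, the vertex $x_k$ has a neighbor after $v_p$. Let $v_{p'}$ be the first one, and let $R=v_p\cdots v_{p'}$. Then $R$ has more than $t$ vertices, the only neighbor of $x_j$ in $R$ is $v_p$, and the only neighbor of $x_k$ in $R$ is $v_{p'}$.

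Let $h\in I_a$ be such that $x_j,x_k\notin Y_h$. By Claim~\ref{clm:overlap}, this holds for all but at most $2\lambda$ indices. Suppose that $P$ avoids $Y_h$. As $h<j,k$, both $x_j$ and $x_k$ lie in $G_h$, and hence $R\cup\{x_j,x_k\}$ is contained in $J_h$. If $x_j$ and $x_k$ are adjacent, this set is a long hole in $J_h$, which is impossible. So $R$ is a link between $x_j$ and $x_k$ in $J_h$. Let $i=\max\{j,k\}$. By~\ref{S3} and Lemma~\ref{lem:heads}, no such link is contained in $G_{i+1}$. This is a contradiction, because $R$ lies in $G_{m+1}$.
\end{claimproof}

\begin{claim}\label{clm:double}
For $a\in[\lambda+1]$, every $a$-rich path has at least $2^{a-1}$ vertices.
\end{claim}

\begin{claimproof}
This is clear for $a=1$. It thus suffices to split each $(a+1)$-rich path $P$ into two disjoint $a$-rich subpaths. In what follows, we count only sets $Y_h$ with $h\in I_a$. By Claim~\ref{clm:return}, the path $P$ meets at least $3\kappa-2\lambda\geq\kappa$ of them. Let $P'$ be the shortest $a$-rich initial subpath of $P$. By Claim~\ref{clm:overlap}, it meets at most $\kappa-1+\lambda$ sets. So $P-P'$ meets at least $2\kappa-3\lambda+1\geq\kappa$ sets, and is $a$-rich as well.
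\end{claimproof}

Suppose now that $G_{m+1}$ has a component $D$ with more than $3n/4$ vertices, and fix $u\in D$. For each $i\in I_{\lambda+1}$, at most $n/2<\frac23|D|$ vertices lie in a common component of $J_i$ with $u$. For every other vertex $v\in D$, all $u$--$v$ paths in $D$ meet $Y_i$. By averaging, some $v\in D$ has this property for at least $\kappa$ of the $3\kappa$ indices in $I_{\lambda+1}$. A shortest $u$--$v$ path in $D$ is then $(\lambda+1)$-rich. By Claim~\ref{clm:double}, it has at least $2^\lambda>n$ vertices. This contradiction completes the proof.
\end{proof}

\section{Algorithms}\label{sec:alg}
In this section, we prove Theorems~\ref{thm:meta}, \ref{thm:col}, and~\ref{thm:sep}. In each case, we have to explain how branching makes the graph calm. Whenever we call a vertex heavy or a graph calm, this refers to the given value of $\varepsilon$.

\subsection{Separators for degenerate sets}
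The next lemma is a simplified form of the branching for degenerate solutions from~\cite{GLPPR}.

\begin{lemma}\label{lem:branch}
Let $r\geq0$ be fixed. Suppose that we are given a graph $G$ with at most $n$ vertices, where $n\geq2$, $t$-systems $\calS_1,\ldots,\calS_p$ with $p\geq1$, and $0<\varepsilon\leq1$. Put $M=p\varepsilon^{-1}\log n$. In time $n^{O(M)}$ we can compute a list of pairs $(A,F)$ such that:
\begin{itemize}
\item in each pair, $F$ is an induced subgraph of $G$ that is $\varepsilon$-calm for $\calS_1,\ldots,\calS_p$, and $A\subseteq V(G)\setminus V(F)$ has size $O(M)$;
\item for every $r$-degenerate set $S\subseteq V(G)$, some pair satisfies $A=S\setminus V(F)$.
\end{itemize}
\end{lemma}

\begin{proof}
We maintain an induced subgraph $F$ and two disjoint sets $A_0,A_1$ outside $F$. Initially, $F=G$ and $A_0=A_1=\emptyset$. We repeatedly apply the first applicable rule below.
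\begin{enumerate}[label=(R\arabic*),leftmargin=12mm]
\item\label{R1} If $|A_1|>r|A_0|$, abandon the branch.
\item\label{R2} If some $v\in V(F)$ has more than $r$ neighbors in $A_0$, delete $v$ from $F$. In one branch discard $v$, and in the other add it to $A_1$.
\item\label{R3} If some $v\in V(F)$ is heavy in $F$ for some $\calS_j$, delete $v$ from $F$. In one branch discard $v$, and in the other add it to $A_0$.
\end{enumerate}
When no rule applies, we output $(A_0\cup A_1,F)$. At that point $F$ is calm for all the systems.

Let $S$ be $r$-degenerate, and follow the branch that discards exactly the vertices outside $S$. At all times, $A_0\cup A_1=S\setminus V(F)$. The graph $G[A_0\cup A_1]$ has at least $(r+1)|A_1|$ edges and at most $r(|A_0|+|A_1|)$ edges. So~\ref{R1} never applies, and the branch ends with the desired pair.

To bound $|A_0|$, define
\[
\Phi_j=\sum_{Q\in\calS_j[F]}\ \sum_{u\in Q}\max\{0,\,r+1-|N(u)\cap A_0|\}.
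\]
This is a nonnegative integer that never increases. It is at most $t(r+1)|\calS_j[F]|$, which is polynomial in $n$. Suppose that~\ref{R3} is applied for $\calS_j$ and adds $v$ to $A_0$. As~\ref{R2} does not apply, all terms of the sum are positive. So the contribution of each member of $\calS_j[F]$ that meets $N[v]$ drops by at least one, and $\Phi_j$ loses at least an $\varepsilon/(t(r+1))$-fraction of its value. Along one branch, this happens $O(\varepsilon^{-1}\log n)$ times for each $j$.

Hence $|A_0|=O(M)$, and by~\ref{R1} also $|A_1|=O(M)$. Every branch consists of at most $n$ binary choices, and only $O(M)$ of them add a vertex. So there are $n^{O(M)}$ branches.
\end{proof}

\thmsep*

\begin{proof}
As noted in Section~\ref{sec:prelim}, we have $G\in\Ost$ for some $s,t$ that depend only on $H$. We proceed in $m$ rounds, with $m$ and $\varepsilon$ as in Theorem~\ref{thm:break}. In round $i$, for each sequence $G_1\supseteq\cdots\supseteq G_i$ produced so far, we compute $\Sigma_i$ and apply Lemma~\ref{lem:branch} to $G_i$ and these systems. Each resulting pair $(A^i,G_{i+1})$ extends the sequence. For each complete sequence, we output $(A^1\cup\cdots\cup A^m,G_{m+1})$.

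Here $M=O(\log^4n\cdot\log^2n\cdot\log n)=O(\log^7n)$ and $m=O(\log^2n)$. This gives the bounds on $|A|$ and on the running time. The components of $G_{m+1}$ are small by Theorem~\ref{thm:break}. Finally, for an $r$-degenerate set $S$, choose in round $i$ the pair provided for $S\cap V(G_i)$. Then $A^1\cup\cdots\cup A^m=S\setminus V(G_{m+1})$.
\end{proof}

\subsection{Sparse induced subgraphs}
For \MWIS{}, Theorem~\ref{thm:sep} with $r=0$ gives the algorithm at once: for each pair $(A,F)$ with $A$ independent, recurse into the components of $F-N[A]$. For \meta{}, we also need to remember how a partial solution interacts with the guessed vertices. We do this by the standard technique of protrusion replacement~\cite{Meta}.

Fix $r$ and $\psi$. Let $J,J'$ be graphs that both contain a vertex set $B$, with $J[B]=J'[B]$. They are \emph{$B$-equivalent} if the following holds for every graph $J''$ that shares exactly the vertices of $B$ with each of them: the graphs $J\cup J''$ and $J'\cup J''$ agree on whether they satisfy $\psi$, and on whether they have treewidth at most $r$. This relation is preserved when the same graph is glued to both graphs along $B$. It also implies $B'$-equivalence for every $B'\subseteq B$.

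Having treewidth at most $r$ is expressible in \CMSO{}. So by Courcelle's theorem~\cite{Courcelle}, for each fixed $|B|$ there are finitely many equivalence classes, and the class of a graph of treewidth at most $r$ can be found in polynomial time.

\begin{lemma}\label{lem:reduce}
Given a graph $J$ with $\tw(J)\leq r$ and a set $B\subseteq V(J)$, in polynomial time we can compute a graph $\red(J,B)$ that is $B$-equivalent to $J$ and has $O(|B|+1)$ vertices and edges.
\end{lemma}

\begin{proof}
Take a rooted binary tree decomposition of $J$ of width at most $r$. Select the root and, for each vertex of $B$, one node whose bag contains it. Then close the selected set under lowest common ancestors. We have selected $O(|B|+1)$ nodes; let $B^+$ be the union of their bags. The graph $J[B^+]$ has $O(|B|+1)$ vertices and edges.

Removing the selected nodes leaves $O(|B|+1)$ subtrees, each adjacent to at most two selected nodes. For each subtree, the vertices of its bags that are not in $B^+$ attach to the rest of $J$ only through a set $B''\subseteq B^+$ of size at most $2r+2$. We replace the graph induced by these vertices and $B''$ with a fixed representative of its $B''$-equivalence class. Representatives have bounded size, and each replacement preserves $B$-equivalence.
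\end{proof}

We name the vertices of $\red(J,B)$ outside $B$ by consecutive integers. Then, for a given $B$, there are only $2^{O((|B|+2)\log(|B|+2))}$ possible outputs.

\thmmeta*

\begin{proof}
Let $G$ be the input graph and let $B\subseteq V(G)$. Consider families $\calR,\calR'$ of subsets of $V(G)\setminus B$. We say that $\calR'$ \emph{represents} $\calR$ \emph{over} $B$ if, for each $S\in\calR$ with $\tw(G[B\cup S])\leq r$, there is $S'\in\calR'$ of at least the same weight such that $G[B\cup S']$ is $B$-equivalent to $G[B\cup S]$. To \emph{prune} a family over $B$, we drop all sets $S$ with $\tw(G[B\cup S])>r$, and then keep one heaviest set for each value of $\red(G[B\cup S],B)$. The result represents the original family.

We describe a recursive procedure. Given disjoint sets $B,U\subseteq V(G)$, it returns a subfamily of $2^U$ that represents $2^U$ over $B$. If $|U|\leq1$, it returns $2^U$. Otherwise, it applies Theorem~\ref{thm:sep} to $G[U]$ and handles each pair $(A,F)$ as follows.

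Let $U_1,\ldots,U_k$ be the components of $F$. For each $i\in[k]$, a recursive call on $(B\cup A,U_i)$ returns a family $\calR_i$. Put $\calR^0=\{\emptyset\}$, and obtain $\calR^i$ by pruning
\[
\{S\cup S'\mid S\in\calR^{i-1},\ S'\in\calR_i\}
\]
over $B\cup A$. The sets $U_i$ are pairwise anticomplete, so partial solutions in them are glued along $B\cup A$ only. By induction on $i$, the family $\calR^i$ represents $2^{U_1\cup\cdots\cup U_i}$ over $B\cup A$. We collect the sets $A\cup S$ for $S\in\calR^k$. After all pairs have been handled, we prune the collected family over $B$ and return it.

To verify correctness, let $S\subseteq U$ satisfy $\tw(G[B\cup S])\leq r$. Then $S$ is $r$-degenerate, so some pair has $A=S\setminus V(F)$. For this pair, $\calR^k$ contains a set $S'$ at least as heavy as $S\cap V(F)$ such that $G[B\cup A\cup S']$ is $(B\cup A)$-equivalent to $G[B\cup S]$. These two graphs are then $B$-equivalent, as required. In particular, if the instance has a solution, then the call on $(\emptyset,V(G))$ returns a family containing an optimal one. We find it by testing each member.

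The recursion has depth $O(\log n)$, and each call makes $n^{O(\log^9n)}$ further calls. Every set $B$ that occurs has size $O(\log^{10}n)$, so every pruned family has size $2^{O(\log^{11}n)}=n^{O(\log^{10}n)}$. The total running time is $n^{O(\log^{10}n)}$.
\end{proof}

\subsection{List coloring}
For \LCol{} we branch on pairs of a vertex and a color, as in~\cite{PPR}.

\thmcol*

\begin{proof}
An instance consists of a graph $F$ and lists $L(v)\subseteq\{1,2,3\}$. We always simplify it exhaustively as follows. If a list is empty, we reject the instance. If $L(v)=\{c\}$, we remove $c$ from the lists of the neighbors of $v$ and delete $v$. Afterwards all lists have size at least two, so any two of them intersect.

Suppose that we are given $t$-systems $\calS_1,\ldots,\calS_p$ and a number $\varepsilon$, and that $v$ is heavy for $\calS_j$ in $F$. Each member of $\calS_j[F]$ that meets $N[v]$ contains a vertex of $N[v]$ whose list intersects $L(v)$. So there is a color $c\in L(v)$ such that at least $\varepsilon|\calS_j[F]|/3$ members contain a vertex $u\in N[v]$ with $c\in L(u)$. We branch into two instances: in the first we set $L(v)=\{c\}$, and in the second we remove $c$ from $L(v)$. We continue until the graph is calm for all the systems.

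The integer
\[
\Phi_j=\sum_{Q\in\calS_j[F]}\ \sum_{u\in Q}|L(u)|\leq3t\,|\calS_j[F]|
\]
never increases. In the first branch, after simplification, it has lost at least an $\varepsilon/(9t)$-fraction of its value. Hence any sequence of choices takes the first branch $O(p\varepsilon^{-1}\log n)$ times, and it has length at most $3n$. We obtain $n^{O(p\varepsilon^{-1}\log n)}$ instances on calm induced subgraphs. The original instance is colorable if and only if one of them is.

We now run the $m$ rounds of Theorem~\ref{thm:break}, using this branching with the systems $\Sigma_i$ in round $i$. This produces $n^{O(\log^9n)}$ instances, in each of which all components have at most $3n/4$ vertices. We solve the components independently by recursion. The recursion has depth $O(\log n)$, which gives the running time $n^{O(\log^{10}n)}$.
\end{proof}

Apart from the existence of the sets $X_i$, the proof of Theorem~\ref{thm:break} uses long holes only to clean the links between two vertices. Lemma~\ref{lem:heads} fails if we merely exclude a long theta, that is, a graph formed by three long paths with common ends. This suggests the next case to consider.

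\begin{question}
Let $H$ be a disjoint union of thetas. Can \MWIS{} be solved in quasipolynomial time on $H$-induced-minor-free graphs?
\end{question}

\paragraph{AI disclosure}
The proofs and the text of this paper were produced by an AI system.

\end{document}
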